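\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Reducible surgeries and genera of knots]
{Reducible surgeries and genera of hyperbolic knots in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matignon and Sayari proved that if $p/q$-surgery on a hyperbolic knot of genus
$g$ in a homology sphere is reducible, then $|p|\le 2g-1$.
We show that this is optimal for every non-zero slope: the least genus of a
hyperbolic knot in a homology sphere with reducible $p/q$-surgery is exactly
$\lfloor |p|/2\rfloor+1$.
In particular, $(2g-1)$-surgery can be reducible for every $g\ge 1$.
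For infinitely many $g$, we also construct a fibered hyperbolic knot of genus
$g$ in a homology sphere whose $(2g-1)$-surgery is a connected sum of two lens
spaces.
\end{abstract}

\maketitle

\section{Introduction}

Surgery on a cable knot along the slope of its cabling annulus produces a
reducible $3$-manifold.
The Cabling Conjecture \cite{GS} predicts that a non-trivial knot in $S^3$ has
no other reducible surgery.
It holds for satellite knots \cite{Sc}, and what remains is the hyperbolic
case.
A reducing slope for a knot in $S^3$ is known to be an integer \cite{GL1}, and
the surgered manifold has a lens space summand \cite{GL2}.

The genus $g$ of the knot gives a further restriction.
Building on the work of Hoffman \cite{Ho}, Matignon and Sayari \cite{MS} studied
the arcs in which a reducing sphere meets a Seifert surface, and proved that a
reducing slope $p/q$ of a hyperbolic knot satisfies
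\begin{equation}\label{eq:MS}
|p|\le 2g-1.
\end{equation}
Their theorem does not require the ambient manifold to be $S^3$.

The case of equality has turned out to be the critical one.
Greene \cite{Gr} observed that, for surgeries yielding $L$-spaces, the Cabling
Conjecture reduces to the slope $2g-1$, and he proved that no hyperbolic knot in
$S^3$ has a surgery to a non-trivial connected sum of lens spaces.
Hom, Lidman and Zufelt \cite{HLZ} showed that $2g-1$ is the only possible
reducing slope of a hyperbolic $L$-space knot.
This slope has been examined further by Bodish and DeYeso \cite{BD} and, for
knots in the Poincar\'e sphere, by Caudell \cite{Ca}.
If \eqref{eq:MS} could be made strict for $g\ge 2$, even for fibered knots only,
then the Cabling Conjecture would follow for all $L$-space knots.
This leads to the problem of whether \eqref{eq:MS} is sharp.

For $g=1$, equality does occur outside $S^3$.
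Boyer and Zhang \cite[Example 7.8]{BZ} and Gainullin \cite{Ga} found hyperbolic
genus one knots in lens spaces with reducible surgeries, and examples in
homology spheres are obtained by surgery on Tsutsumi's hyperbolic genus one knots
in connected sums \cite{Ts}.
Baker \cite{Ba} gave large families of hyperbolic knots in lens spaces with
reducible surgeries.
However, we know of no earlier hyperbolic example for which equality has been
shown to hold with $g\ge 2$.

In this paper we solve the problem for every slope.
A \textit{homology sphere\/} means a closed oriented $3$-manifold with the
integral homology of $S^3$.
For a knot $K$ in a homology sphere, $K(p/q)$ denotes the result of
$p/q$-surgery on $K$, where $p$ and $q$ are coprime.

\begin{theorem}\label{thm:main}
Let $g\ge 1$, and let $p/q$ be a non-zero rational number.
There is a hyperbolic knot $K$ of genus at most $g$ in a homology sphere such
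that $K(p/q)$ is reducible if and only if $|p|\le 2g-1$.

More precisely, there is such a knot of genus exactly $\lfloor|p|/2\rfloor+1$,
and it can be chosen so that $K(p/q)$ has arbitrarily many prime summands.
\end{theorem}

Thus $(2g-1)$-surgery on a hyperbolic knot of genus $g$ can be reducible for
every $g\ge1$.
A different construction shows that equality persists when the knot is fibered
and the surgered manifold is an $L$-space of the simplest kind.

\begin{theorem}\label{thm:fibered}
Let $n\ge 3$ be odd, and put $g=(n+1)^2/2$.
There is a fibered hyperbolic knot $K$ of genus $g$ in a homology sphere such
that $K(2g-1)$ is the connected sum of two lens spaces of orders $n$ and $n+2$.
\end{theorem}

Theorem \ref{thm:main} can be restated in terms of the rational genus of
Calegari and Gordon \cite{CG}.
The inequality \eqref{eq:MS} says that the dual knot in $K(p/q)$ has rational
genus at least $1/2$.
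This value is attained, and no gap follows it.

\begin{corollary}\label{cor:rational}
The set of rational genera of hyperbolic knots in reducible rational homology
spheres contains $1/2$ and $1/2+1/(2p)$ for every even $p\ge2$.
In particular, it is not well-ordered.
\end{corollary}

We do not obtain any new case of the Cabling Conjecture, and the slope $2g-1$
remains open in $S^3$.
Our results show that this slope cannot be excluded by an argument valid in all
homology spheres, as that of \cite{MS} is.

For both theorems, we build the knot exterior around a Seifert surface which is
prescribed piece by piece.
Section 2 collects the results that we quote, together with two elementary
lemmas.
In Section 3, we construct a manifold which contains a Seifert surface of the
required genus and becomes boundary-reducible after the required filling.
It is completed to a hyperbolic knot exterior in Section 4, where Theorem
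\ref{thm:main} and Corollary \ref{cor:rational} are proved.
Sections 5 and 6 treat the fibered case.
There the reducing sphere is punctured four times and has two saddle tangencies
with the fibers, on the model of the surfaces of Floyd and Hatcher in
once-punctured torus bundles \cite{FH}.

\section{Preliminaries}

All $3$-manifolds are compact and orientable, and homology is taken with integer
coefficients.
If $M$ has a torus boundary component and $\gamma$ is a slope on it, then
$M(\gamma)$ is the Dehn filling along $\gamma$.
The distance between two slopes is denoted by $\Delta(\cdot,\cdot)$.
By Thurston's theorem \cite{Th}, a manifold bounded by a torus is hyperbolic if
it is irreducible, it is not Seifert fibered, and all its incompressible tori are
boundary-parallel.

\begin{theorem}[Matignon--Sayari \cite{MS}]\label{thm:MS}
Let $M$ be an irreducible $3$-manifold bounded by an incompressible torus, and
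let $\lambda$ be a slope which bounds an incompressible orientable surface of
genus $g$.
Suppose that $M(\gamma)$ contains an essential sphere, and let $t$ be the least
number of points in which such a sphere meets the core of the filling.
Then $t=2$ or $\Delta(\gamma,\lambda)\le 2g-1$.
\end{theorem}

When $t=2$, the punctured sphere is an essential annulus in $M$.
Hence Theorem \ref{thm:MS} gives \eqref{eq:MS} for hyperbolic knots in homology
spheres.

The next statement is a special case of \cite[Theorem 1.1]{My}.

\begin{theorem}[Myers \cite{My}]\label{thm:Myers}
Let $W$ be a connected $3$-manifold whose boundary is non-empty and contains no
sphere.
Any two points of $\partial W$ are joined by a properly embedded arc whose
exterior $E$ has the following properties: $E$ is irreducible, $\partial E$ is
incompressible, and every properly embedded incompressible annulus or torus in
$E$ is boundary-parallel.
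\end{theorem}

\begin{lemma}\label{lem:homology}
Let $\partial M$ be a torus, and let $\lambda$ be a slope which is
null-homologous in $M$.
Suppose that $\Delta(\gamma,\lambda)=p\ge1$ and that $H_1(M(\gamma))$ has order
$p$.
Then $M(\mu)$ is a homology sphere for any slope $\mu$ with
$\Delta(\mu,\lambda)=1$.
\end{lemma}

\begin{proof}
Intersection with a surface bounded by $\lambda$ gives a homomorphism
$H_1(M)\to\Z$ which sends $\mu$ to $\pm1$.
Hence $H_1(M)=\Z\mu\oplus A$ for some group $A$.
Since $\gamma=\pm p\mu$ in $H_1(M)$, we have
$H_1(M(\gamma))\cong\Z/p\oplus A$.
Therefore $H_1(M(\mu))\cong A=0$.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $X$ be an irreducible $3$-manifold with $H_1(X)$ torsion-free.
Let $A$ be a properly embedded incompressible annulus such that $\partial A$
bounds an annulus $B\subset\partial X$.
Suppose that the torus $A\cup B$, pushed into $\mathrm{Int}\,X$, is compressible,
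and that the class of the core of $B$ in $H_1(X)$ is zero or primitive.
Then $A$ is parallel to $B$.
\end{lemma}

\begin{proof}
The core $\kappa$ of $B$ is not null-homotopic in $X$, so the torus does not lie
in a ball.
As it is compressible and $X$ is irreducible, $A\cup B$ bounds a solid torus $V$.
Let $\kappa$ run $k\ge1$ times along $V$.
If $k\ge2$, attach a $2$-handle to $X$ along $\kappa$.
The union of $V$ and this handle is a punctured lens space of order $k$, and so
$H_1(X)/\langle\kappa\rangle$ has torsion.
This is impossible when the class of $\kappa$ is zero or primitive.
Thus $k=1$, and $V$ is a parallelism between $A$ and $B$.
\end{proof}

\section{The general case: the Seifert surface}

In this section and the next, $p\ge 1$ and $q$ are fixed coprime integers.
Choose an integer $s$ with $qs\equiv1\pmod p$.

\begin{lemma}\label{lem:split}
We can write $s=s_1+s_2$, where $\gcd(p,s_1)=1$, and $\gcd(p,s_2)$ is $1$ if $p$
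is odd and $2$ if $p$ is even.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, choose $s_1$ so that $s_1\not\equiv0,s$ modulo
each odd prime divisor of $p$.
If $p$ is even, then $s$ is odd, and we require in addition that
$s_1\equiv s+2\pmod 4$.
Put $s_2=s-s_1$.
\end{proof}

Write $I=[0,1]$.
Let $\Pi$ be a pair of pants with boundary components $b_0,b_1,b_2$.
For $i=1,2$, let $T_i$ be a once-punctured torus, let $A_i\subset T_i$ be an
annulus with non-separating core, and let $\Pi_i=\mathrm{cl}(T_i-A_i)$.
Define
\[
C=(T_1\times I)\cup(\Pi\times I)\cup(T_2\times I),
\]
where $\Pi\times\{0\}$ is identified with $\Pi_1\times\{0\}$, and
$\Pi\times\{1\}$ with $\Pi_2\times\{0\}$, so that $b_0$ corresponds to
$\partial T_i$ in each case.
The four annuli
\begin{equation}\label{eq:four}
A_1\times\{0\},\quad b_1\times I,\quad A_2\times\{0\},\quad b_2\times I
\end{equation}
form a torus $\partial_-C$.
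The rest of $\partial C$ is a closed surface $\partial_+C$ of genus two.
Since $\Pi$ is obtained from collars of $b_1$ and $b_2$ by adding a band, $C$ is
obtained from a collar of $\partial_-C$ by adding a $1$-handle.
Thus $C$ is a compression body.
In particular, it is irreducible, and any incompressible torus in $C$ is parallel
to $\partial_-C$.

Let $\gamma$ be the slope on $\partial_-C$ of the cores of the annuli
\eqref{eq:four}, and give it an orientation.
The cyclic order in \eqref{eq:four} determines a positive direction across these
annuli.
Let $x_i$ be a curve on $T_i$ which crosses $A_i$ once in the positive direction.
Then $\gamma,x_1,x_2$ form a basis of $H_1(C)\cong\Z^3$.
The group $H_1(\partial_-C)$ injects into $H_1(C)$, and it has a basis
$\gamma,z$ with $z=x_1+x_2$.

Let $\xi_i\subset T_i$ be a system of coherently oriented parallel curves in the
class $px_i+s_i\gamma$.
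By Lemma \ref{lem:split}, $\xi_1$ is connected, and $\xi_2$ has one or two
components according as $p$ is odd or even.
Each component represents a primitive class in $H_1(C)$ which does not lie in
$H_1(\partial_-C)$, and the classes of $\xi_1$ and $\xi_2$ are linearly
independent.

Take disjoint arcs $e_1,\dots,e_p$ in $\Pi$ from $b_1$ to $b_2$.
After an isotopy, $\xi_i$ meets $A_i$ in $p$ spanning arcs and meets $\Pi_i$ in
the arcs corresponding to $e_1,\dots,e_p$.
Then
\[
R=(\xi_1\times I)\cup\bigcup_{j=1}^p(e_j\times I)\cup(\xi_2\times I)
\]
is a properly embedded connected surface in $C$.
It consists of annuli joined by $p$ bands, so $\chi(R)=-p$.
The surface $R$ crosses each of the annuli \eqref{eq:four} in $p$ spanning arcs,
and it has an orientation for which all these arcs run in the positive direction.
Hence $\lambda=R\cap\partial_-C$ consists of coherently oriented parallel curves,
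and
\begin{equation}\label{eq:lambda}
[\lambda]=[\xi_1]+[\xi_2]=pz+s\gamma .
\end{equation}
This class is primitive, so $\lambda$ is connected.
Note that $\Delta(\lambda,\gamma)=p$.

Put $\xi=(\xi_1\cup\xi_2)\times\{1\}=R\cap\partial_+C$.
Let $F$ be an annulus if $p$ is odd, and a pair of pants if $p$ is even.
Attach $F\times[-1,1]$ to $C$ by identifying
$\mathcal A=\partial F\times[-1,1]$ with a neighborhood of $\xi$ in
$\partial_+C$, and $\partial F\times\{0\}$ with $\xi$.
We do this so that the orientations of $R$ and $C$ extend over
\[
S=R\cup(F\times\{0\})\qquad\text{and}\qquad N=C\cup(F\times[-1,1]).
\]
Then $\partial S=\lambda$ and $\chi(S)=-p+\chi(F)$, so that
\begin{equation}\label{eq:genus}
S\text{ has genus }\lfloor p/2\rfloor+1.
\end{equation}
The boundary of $N$ consists of $\partial_-C$ and a closed surface $G$, which is
disjoint from $S$.
Since $T_1-\xi_1$ is connected, $G$ is connected.
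Its genus is two if $p$ is odd and three if $p$ is even.

\begin{lemma}\label{lem:disks}
Any compressing disk for $\partial_+C$ in $C$ meets $\xi$ in at least two points.
\end{lemma}

\begin{proof}
Let $D$ be such a disk, transverse to $\xi$.
If $D$ is non-separating, then intersection with $D$ is a surjection
$H_1(C)\to\Z$ which kills $\gamma$ and $x_1+x_2$.
It sends $x_1$ to $\pm1$ and $x_2$ to $\mp1$.
Therefore $D$ meets $\xi$ in at least $2p$ points.

If $D$ is separating, then $|D\cap\xi|$ is even.
Suppose that $D\cap\xi=\emptyset$.
The disk $D$ cuts $C$ into a solid torus and a collar of $\partial_-C$.
No component of $\xi$ lies in the collar, since its class is not in
$H_1(\partial_-C)$.
Hence $\xi$ lies in the solid torus, which contradicts the linear independence of
$[\xi_1]$ and $[\xi_2]$.
\end{proof}

\begin{proposition}\label{prop:N}
The manifold $N$ is irreducible, $G$ is incompressible in $N$, and any
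incompressible torus in $N$ is parallel to $\partial_-C$.
\end{proposition}

\begin{proof}
The annuli $\mathcal A$ are incompressible in the irreducible manifolds $C$ and
$F\times[-1,1]$.
Hence $N$ is irreducible.

Suppose that $G$ is compressible, and choose a compressing disk $D$ which meets
$\mathcal A$ minimally.
By the usual innermost disk and outermost arc exchanges, $D\cap\mathcal A$
consists of spanning arcs of $\mathcal A$.
Assume first that $D\cap\mathcal A=\emptyset$.
Since $F\times\{\pm1\}$ is incompressible in $F\times[-1,1]$, we have
$D\subset C$.
By Lemma \ref{lem:disks}, $\partial D$ bounds a disk in $\partial_+C$.
This disk contains no component of $\mathcal A$, so it lies in $G$, a
contradiction.
Thus $D\cap\mathcal A\ne\emptyset$.
An outermost arc cuts off a disk $D'\subset D$ whose boundary crosses $\xi$
exactly once.
Lemma \ref{lem:disks} shows that $D'\not\subset C$.
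But $D'\not\subset F\times[-1,1]$ either, because no arc in $F\times\{\pm1\}$
joins the two ends of a spanning arc of $\mathcal A$.
Hence $G$ is incompressible.

Let $T\subset N$ be an incompressible torus, isotoped to meet $\mathcal A$
minimally, and suppose that $T\cap\mathcal A\ne\emptyset$.
Then $T$ is cut into incompressible annuli, which lie alternately in $C$ and in
$F\times[-1,1]$ and whose boundaries are cores of $\mathcal A$.
Let $A$ be one of these annuli, chosen in $C$ if $p$ is odd and in
$F\times[-1,1]$ if $p$ is even.
In the chosen piece, cores of distinct components of $\mathcal A$ are not
homologous, even up to sign.
Hence $\partial A$ bounds an annulus $B\subset\mathcal A$.
The core of $B$ is primitive in the homology of that piece.
Moreover $A\cup B$ is compressible there: this is clear in the handlebody
$F\times[-1,1]$, and in $C$ it holds because the class of the core is not in
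$H_1(\partial_-C)$.
By Lemma \ref{lem:annulus}, $A$ is parallel to $B$, contrary to minimality.
So $T$ misses $\mathcal A$.
It cannot lie in a handlebody, and therefore it lies in $C$ and is parallel to
$\partial_-C$.
\end{proof}

\section{The general case: the knot}

Let $H=N(\gamma)$.
The filling solid torus is divided into four $2$-handles, one for each annulus in
\eqref{eq:four}.
These handles turn $T_i\times I$ into a solid torus $V_i$ with core $x_i$, and
turn $\Pi\times I$ into $D\times I$, where $D$ is a disk.
Hence $H$ is obtained from
\[
H_0=V_1\cup(F\times[-1,1])\cup V_2
\]
by attaching the $1$-handle $D\times I$.
(The core of the filling is a band sum of the cores of $V_1$ and $V_2$, with the
band running through this handle.)
The surface $\partial H_0$ is connected, and its genus is $n=1-\chi(F)\in\{1,2\}$.

\begin{lemma}\label{lem:Y0}
There is a handlebody $W_0$, attached to $H_0$ along $\partial H_0$, such that
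$Y_0=H_0\cup W_0$ has $H_1(Y_0)\cong\Z/p$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence gives
\[
H_1(H_0)\cong\Z^{n-1}\oplus\langle x_1,x_2\mid p(x_1+x_2)=0\rangle
\cong\Z^n\oplus\Z/p,
\]
and the torsion subgroup is generated by $z=x_1+x_2$.
Since $\chi(H_0)=1-n$, we have $H_2(H_0)=0$.
Let $J$ be the image of $H_1(\partial H_0)$ in $H_1(H_0)$.
By duality,
\[
H_1(H_0)/J\cong H_1(H_0,\partial H_0)\cong H^2(H_0)\cong\Z/p .
\]

Intersection with $S$ is a homomorphism $H_1(N)\to\Z$.
By \eqref{eq:lambda}, it sends $\gamma$ to $\pm p$ and $z$ to $\pm s$.
So it induces $\varphi\colon H_1(H)\to\Z/p$, and $\varphi(z)$ is a generator.
Any curve on $\partial H_0$ can be moved off the feet of the $1$-handle into $G$,
which is disjoint from $S$.
Hence $\varphi$ vanishes on the image of $J$, and therefore
$J\cap\langle z\rangle=0$.
That is, $J$ is torsion-free.

It follows that the kernel $L$ of $H_1(\partial H_0)\to H_1(H_0)$ is a direct
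summand.
It is isotropic of rank $n$, so there is a symplectic basis
$\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ of $H_1(\partial H_0)$ such that the
$\alpha_i$ span $L$.
Represent the $\beta_i$ by disjoint simple closed curves, and attach $W_0$ so
that these curves bound meridian disks.
The images of the $\beta_i$ generate $J$, and thus
$H_1(Y_0)\cong H_1(H_0)/J\cong\Z/p$.
\end{proof}

Let $Z$ be any homology sphere, and let $W=W_0\# Z$.
By Theorem \ref{thm:Myers}, choose an arc in $W$ which joins the centers of the
two feet of the $1$-handle, and whose exterior $E$ has the properties stated
there.
Identify a neighborhood of this arc with $D\times I$, extending the given
identifications at the feet.
This embeds $H$ in $Y_0\# Z$ with complement $E$.
Put
\[
M=N\cup_G E.
\]
Then $\partial M=\partial_-C$ and
\begin{equation}\label{eq:filling}
M(\gamma)=Y_0\# Z.
\end{equation}

\begin{proposition}\label{prop:hyp}
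The manifold $M$ is hyperbolic.
\end{proposition}

\begin{proof}
Both $N$ and $E$ are irreducible, and $G$ is incompressible in each of them.
Hence $M$ is irreducible and $G$ is incompressible in $M$.
A Seifert fibered manifold with non-empty boundary contains no closed
incompressible surface of genus at least two, so $M$ is not Seifert fibered.

Let $T\subset M$ be an incompressible torus which meets $G$ minimally.
If $T\cap G\ne\emptyset$, then $T\cap E$ consists of incompressible annuli.
These are parallel into $G$, contrary to minimality.
Also $T\not\subset E$, since a torus cannot be parallel to $G$.
Therefore $T\subset N$, and $T$ is parallel to $\partial M$ by Proposition
\ref{prop:N}.
\end{proof}

\bigskip
\noindent
\textit{Proof of Theorem \ref{thm:main}.}
The necessity of $|p|\le 2g-1$ is Theorem \ref{thm:MS}.
For the converse, we may assume that $p\ge1$ by changing the signs of both $p$
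and $q$.
Let $Z$ be a connected sum of $k\ge2$ Poincar\'e spheres, and construct $M$ as
above.
Consider the class
\[
\mu=-qz+\frac{1-qs}{p}\,\gamma\in H_1(\partial M).
\]
By \eqref{eq:lambda}, we have $\Delta(\mu,\lambda)=1$ and
$\gamma=p\mu+q\lambda$.
By \eqref{eq:filling} and Lemmas \ref{lem:Y0} and \ref{lem:homology}, $M(\mu)$ is
a homology sphere.
Let $K$ be the core of this filling, and orient $M(\mu)$ so that $(\mu,\lambda)$
is a standard meridian--longitude pair for $K$.
Then $K$ is hyperbolic by Proposition \ref{prop:hyp}, and $K(p/q)=Y_0\# Z$ has at
least $k$ prime summands.

The surface $S$ is a Seifert surface for $K$, so $g(K)\le\lfloor p/2\rfloor+1$ by
\eqref{eq:genus}.
On the other hand, Theorem \ref{thm:MS} gives $g(K)\ge(p+1)/2$.
Hence $g(K)=\lfloor p/2\rfloor+1$.
Finally, this number is at most $g$ exactly when $p\le2g-1$.
\hfill\qedsymbol

\bigskip
\noindent
\textit{Proof of Corollary \ref{cor:rational}.}
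Recall from \cite{CG} that the rational genus of a knot is the infimum of
$-\chi(\Sigma)/(2d)$ over all connected oriented surfaces $\Sigma$ in its
exterior whose boundary wraps $d\ge1$ times around the knot, provided that no
such surface is a disk.
Let $K$ be the knot constructed above, and let $K^*\subset K(p/q)$ be its dual.
The group $H_2(M,\partial M)\cong\Z$ is generated by $[S]$.
This class has Thurston norm $2g(K)-1$, and its boundary wraps $p$ times around
$K^*$.
So $K^*$ has rational genus $(2g(K)-1)/(2p)$.
This equals $1/2$ for odd $p$, and $(p+1)/(2p)$ for even $p$.
\hfill\qedsymbol

\section{The fibered case: the two sides of the sphere}

Let $l\ge3$ be odd, let $m\ge1$, and put $r=lm$.
In this section we construct a handlebody $X=X(l,m)$, a four-holed sphere
$P\subset\partial X$, and a map $\theta\colon X\to\R/\Z$.
The notation of Sections 3 and 4 is no longer in force.

Let $\mathbb T=\R^2/\Z^2$, with coordinates $(x,y)$.
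For $0\le t\le1$, consider the segment in $\R^2$ from the origin to
$\frac12(1+t,\,l)$.
It embeds in $\mathbb T$.
Indeed, a point of the segment with integral height $j>0$ has $j<l/2$, so its
first coordinate $(1+t)j/l$ lies strictly between $0$ and $1$.
Thicken the segment horizontally to the thin elliptical disk
\[
\{\,\tau(1+t,\,l)+(u,0)\ :\ u^2\le\varepsilon^2\tau(\tfrac12-\tau)\,\}.
\]
For small $\varepsilon>0$, all these disks embed in $\mathbb T$.
Denote their images by $D_t$.
As $t$ varies, the points of $D_t$ move horizontally.
Hence there is a diffeomorphism $\psi$ of $\mathbb T$ with $\psi(D_0)=D_1$ which
is isotopic to the identity through maps preserving $y$.

The disk $D_0$ is a thin neighborhood of an arc in direction $(1,l)$, so it
misses some flat annulus $A_c$ in that direction.
Likewise $D_1$ misses a flat annulus in direction $(2,l)$.
Let $A_a$ be the preimage of the latter under $\psi$.
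Thus $A_a$ and $A_c$ both lie in the once-punctured torus
$F=\mathbb T-\mathrm{Int}\,D_0$, and their cores have the primitive classes
\[
a=(2,l),\qquad c=(1,l)
\]
in $H_1(F)=\Z^2$.

Choose a smooth function $f\colon F\to[0,\infty)$ which vanishes exactly on
$\partial F$, with non-zero derivative there, and put
\[
X=\{(w,u)\in F\times\R\ :\ u^2\le f(w)\},\qquad \theta(x,y,u)=my \bmod 1.
\]
Then $X$ is a genus two handlebody, homeomorphic to $F\times I$, and $\theta$ has
no critical points in $X$.
The boundary of $X$ consists of an upper and a lower copy of $F$.
We regard $A_a$ as lying in the upper copy and $A_c$ in the lower copy, and
define
\[
P=\mathrm{cl}(\partial X-A_a-A_c).
\]
The level sets of $\theta$ cross $A_a$ and $A_c$ in spanning arcs.

The annulus $\mathbb T-A_a$ is covered by the strip in $\R^2$ which lies between
two consecutive lifts of $A_a$ and contains the original lift of $D_0$.
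Its covering translation is $(2,l)$, so $my$ is well defined modulo $r$ on this
annulus.
The same holds for $\mathbb T-A_c$, and the two functions agree on $D_0$.
We obtain a lift
\[
\Theta\colon P\to\R/r\Z
\]
of $\theta|_P$.
Let $\partial_1$ and $\partial_2$ be the components of $\partial P$ given by the
left and the right side of the first strip.
Let $\partial_4$ and $\partial_3$ be those given by the left and the right side
of the second.

\begin{lemma}\label{lem:levels}
The map $\Theta$ has the following properties.
\begin{enumerate}
\item It maps each $\partial_i$ diffeomorphically onto $\R/r\Z$.
\item For $0<h<r/2$, the set $\Theta^{-1}(h)$ consists of an arc from
$\partial_1$ to $\partial_4$ and an arc from $\partial_2$ to $\partial_3$.
For $r/2<h<r$, it consists of an arc from $\partial_1$ to $\partial_2$ and an arc
from $\partial_3$ to $\partial_4$.
\item It has exactly two critical points.
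They are non-degenerate saddles, with values $0$ and $r/2$.
The function $\theta$ decreases in the direction pointing into $X$ at the first
saddle, and increases in that direction at the second.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is clear.
In each of the two annuli $\mathbb T-A_a$ and $\mathbb T-A_c$, the level $h$ is a
horizontal arc from the left side to the right side.
This arc crosses $D_0$ once if $0<h<r/2$, and misses $D_0$ if $r/2<h<r$.
In the former case, the two left halves are joined along $\partial F$, and so are
the two right halves.
This proves (2).

The critical points of $\theta|_{\partial X}$ are the points of $\partial F$ at
which $\partial F$ is horizontal, namely the lowest and the highest point of
$D_0$.
In suitable local coordinates preserving $y$, the manifold $X$ is given by
$y\le x^2-u^2$ near the lowest point, and by $y-l/2\ge u^2-x^2$ near the highest.
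This proves (3).
\end{proof}

When a level arc of $\theta$ crosses $A_a$ or $A_c$, the values of $\Theta$ at
its two ends differ by an integer modulo $r$.
We call this difference the \textit{jump}.

\begin{lemma}\label{lem:jump}
The jump across $A_a$ from $\partial_1$ to $\partial_2$ and the jump across $A_c$
from $\partial_3$ to $\partial_4$ have sum
\[
\sigma(l,m)=-\,m(l-1)/2\pmod r.
\]
\end{lemma}

\begin{proof}
Since $\psi$ preserves heights and is isotopic to the identity, we may compute
with straight strips.
Translation by $(1,(l+1)/2)$ lowers the function $lx-2y$ by one.
It therefore takes the strip for $A_a$ to the adjacent strip on its left.
A level arc which leaves through $\partial_1$ arrives in that adjacent strip, and
translating back lowers its height by $(l+1)/2$.
So the first jump is $-m(l+1)/2$.
Similarly, translation by $(0,-1)$ raises $lx-y$ by one, and takes the strip for
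$A_c$ to the adjacent strip on its right.
So the second jump is $m$.
\end{proof}

\begin{lemma}\label{lem:lens}
Attaching $2$-handles to $X$ along $A_a$ and $A_c$ gives a once-punctured lens
space of order $l$.
\end{lemma}

\begin{proof}
Attaching these handles to the two ends of $\mathbb T\times I$ gives a
twice-punctured lens space of order $|\det(a,c)|=l$.
Removing the tube $D_0\times I$ joins the two punctures.
\end{proof}

\begin{lemma}\label{lem:P}
The surface $P$ is incompressible in $X$.
Furthermore, let $A\subset X$ be a properly embedded incompressible annulus with
$\partial A\subset\mathrm{Int}\,P$.
If $l\not\equiv0\pmod3$, or if a component of $\partial A$ is peripheral in $P$,
then $A$ is parallel into $\partial X$.
\end{lemma}

\begin{proof}
A peripheral curve of $P$ has class $\pm a$ or $\pm c$ in $H_1(X)=\Z^2$.
Any other essential curve divides the components of $\partial P$ into two pairs.
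Its class is zero if it separates $\partial_1\cup\partial_2$ from
$\partial_3\cup\partial_4$, and otherwise it is one of
\[
\pm(a-c)=\pm(1,0),\qquad \pm(a+c)=\pm(3,2l).
\]
Thus a compressing disk for $P$ would cut $X$ into two solid tori, containing
$A_a$ and $A_c$ respectively.
Since $a$ and $c$ are primitive, they would form a basis of $H_1(X)$.
But $|\det(a,c)|=l\ge3$.
Hence $P$ is incompressible.

The two components of $\partial A$ are essential in $P$, and are homologous in
$X$ up to sign.
If one of them is peripheral, then the above list shows that both are parallel in
$\partial X$ to the core of $A_a$, or both to the core of $A_c$.
If neither is peripheral, then they are parallel, being disjoint curves on a
four-holed sphere.
In either case $\partial A$ bounds an annulus in $\partial X$.
Under the hypothesis of the lemma, the class of its core is zero or primitive.
Any torus in a handlebody is compressible, so Lemma \ref{lem:annulus} applies.
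\end{proof}

\section{The fibered case: the knot}

Let $n\ge3$ be odd, and put $r=n(n+2)$.
We use the two handlebodies
\[
X=X(n,n+2),\qquad X'=X(n+2,n),
\]
and mark the objects belonging to $X'$ with primes.

There is a diffeomorphism $\phi\colon P'\to P$ such that
\[
\Theta\circ\phi=\Theta'+r/2,\qquad
\phi(\partial_1')=\partial_3,\quad \phi(\partial_2')=\partial_2,\quad
\phi(\partial_3')=\partial_1,\quad \phi(\partial_4')=\partial_4.
\]
To see this, note that by Lemma \ref{lem:levels} each critical level is a cross
which joins a saddle to the four boundary components.
The complement of the two crosses consists of four rectangles foliated by level
arcs.
The above relabelling, together with the shift by $r/2$, respects the pairings of
boundary components in Lemma \ref{lem:levels}(2).
So $\phi$ can be defined near the crosses by the Morse lemma, and then extended
over the rectangles.

Define $M=X\cup_\phi X'$.
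This manifold is orientable, since $P$ is connected.
Its boundary is a torus, made of the annuli $A_a,A_a',A_c,A_c'$ in this cyclic
order.
Let $\gamma$ be the slope of $\partial P$.
By Lemma \ref{lem:lens},
\begin{equation}\label{eq:sum}
M(\gamma)\text{ is a connected sum of lens spaces of orders }n\text{ and }n+2.
\end{equation}
Extend $\theta$ to a continuous map $M\to\R/\Z$ by setting $\theta=\theta'+r/2$
on $X'$, and let $S=\theta^{-1}(1/4)$.

\begin{lemma}\label{lem:fiber}
The manifold $M$ fibers over the circle with fiber $S$, and $\chi(S)=-r$.
\end{lemma}

\begin{proof}
Near each point of $M$ there is a vector field, tangent to $\partial M$, along
which $\theta$ has positive derivative both in $X$ and in $X'$.
This is clear away from $P$.
At a regular point of $\Theta$, take a field tangent to $P$.
Each saddle of $P$ is the first saddle of Lemma \ref{lem:levels}(3) for one of
$X,X'$ and the second for the other.
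So $\theta$ decreases into one side and increases into the other, and a field
transverse to $P$ works.
A partition of unity gives such a field on all of $M$.
By compactness, $\theta$ increases along its flow at a rate bounded below.
Hence $S$ is a global cross-section of the flow, and $M$ is a mapping torus with
fiber $S$.

The intersection $S\cap P$ consists of two arcs for each of the $r$ values
$h\equiv1/4\pmod 1$ in $\R/r\Z$.
Each arc of the level set $\{my\equiv1/4\}$ in $F$ contributes a disk to
$S\cap X$, and any closed curve would contribute an annulus.
Counting endpoints on $\partial F$, we see that $\chi(S\cap X)$ is the number of
these values $h$ in $(0,r/2)$.
In the same way, $\chi(S\cap X')$ is the number of them in $(r/2,r)$.
Therefore $\chi(S)=r-2r=-r$.
\end{proof}

\begin{lemma}\label{lem:slopes}
The surface $S$ is connected, and its boundary is a single curve $\lambda$ with
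$\Delta(\gamma,\lambda)=r$.
There is a slope $\mu$ with $\Delta(\mu,\lambda)=\Delta(\mu,\gamma)=1$.
\end{lemma}

\begin{proof}
Start at a point of $\partial_1$, and follow a level curve of
$\theta|_{\partial M}$ through $\partial_2,\partial_3,\partial_4$ back to
$\partial_1$.
This path crosses $A_a$ and $A_c$ in the directions used in Lemma
\ref{lem:jump}.
It crosses $A_a'$ from $\partial_2'$ to $\partial_1'$ and $A_c'$ from
$\partial_4'$ to $\partial_3'$, that is, in the opposite directions.
Hence the total change in $\Theta$ is
\[
\sigma(n,n+2)-\sigma(n+2,n)
=-\frac{(n+2)(n-1)}2+\frac{n(n+1)}2=1\pmod r .
\]
Close up the path by an arc of $\partial_1$ along which $\Theta$ decreases by
one.
The resulting curve $\mu$ satisfies $\Delta(\mu,\gamma)=1$, and $\theta$ has
degree $-1$ on it.

Thus $\theta_*\colon H_1(\partial M)\to\Z$ is surjective.
It follows that $S$ and $\lambda=\partial S$ are connected, and that
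$\Delta(\alpha,\lambda)=|\theta_*(\alpha)|$ for every slope $\alpha$.
Since $|\theta_*(\gamma)|=r$, the lemma is proved.
\end{proof}

\begin{lemma}\label{lem:atoroidal}
Any incompressible torus in $M$ is boundary-parallel.
\end{lemma}

\begin{proof}
The surface $P$ is incompressible by Lemma \ref{lem:P}, and so $M$ is
irreducible.
Let $T$ be an incompressible torus which meets $P$ minimally.
Since $X$ and $X'$ are handlebodies, $T\cap P\ne\emptyset$.
Thus $P$ cuts $T$ into incompressible annuli, which lie alternately in $X$ and
$X'$.
By minimality, none of them is parallel into $P$.

One of $n$ and $n+2$ is not divisible by $3$.
In the corresponding handlebody, each of the annuli is parallel to an annulus $B$
in the boundary by Lemma \ref{lem:P}.
Since $B\not\subset P$, it contains one of the four annuli of $\partial M$.
Hence $\partial B$ is peripheral in $P$.
Every curve of $T\cap P$ arises in this way, so all these curves are peripheral.

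Now Lemma \ref{lem:P} applies in the other handlebody as well.
Therefore each annulus of $T$ is the frontier of a regular neighborhood, in $X$
or $X'$, of one of $A_a,A_a',A_c,A_c'$.
These neighborhoods are all contained in a collar of $\partial M$.
An incompressible torus in such a collar is parallel to $\partial M$.
\end{proof}

\bigskip
\noindent
\textit{Proof of Theorem \ref{thm:fibered}.}
By \eqref{eq:sum}, $H_1(M(\gamma))$ has order $r$.
So Lemmas \ref{lem:slopes} and \ref{lem:homology} show that $M(\mu)$ is a
homology sphere.
Let $K$ be the core of this filling.
By Lemmas \ref{lem:fiber} and \ref{lem:slopes}, $K$ is a fibered knot of genus
\[
g=\frac{r+1}2=\frac{(n+1)^2}2 .
\]
We have $\Delta(\gamma,\mu)=1$ and $\Delta(\gamma,\lambda)=r$.
Thus, for a suitable orientation of $M(\mu)$, the slope $\gamma$ is $r=2g-1$, and
$K(2g-1)$ is the connected sum in \eqref{eq:sum}.

It remains to prove that $K$ is hyperbolic.
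By Lemma \ref{lem:atoroidal}, it suffices to show that $M$ is not Seifert
fibered.
Suppose that it is.
Since $H_1(M)\cong\Z$, the base is a disk, and since $M$ is atoroidal and is not a
solid torus, there are exactly two exceptional fibers.
Let $u$ and $v$ be their orders.
Filling along a slope other than that of the Seifert fibers would give a Seifert
fibered manifold over the sphere, which is prime.
Hence $\gamma$ is the slope of the Seifert fibers.
The surface $S$ can be made horizontal, and it then covers the base orbifold with
degree $\Delta(\gamma,\lambda)=r$.
This gives
\[
-\chi(S)=r\Bigl(1-\frac1u-\frac1v\Bigr)<r,
\]
which contradicts Lemma \ref{lem:fiber}.
\hfill\qedsymbol

\end{document}
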